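\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bm}{\mathbf m}
\newcommand{\bk}{\mathbf k}
\newcommand{\bc}{\mathbf c}
\newcommand{\la}{\lambda}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ch}{\mathrm{ch}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{fact}{Fact}

\title{Classification of Singular Vectors of Quantum $\cW_N$ Algebras\\ and Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

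\begin{abstract}
We classify the singular vectors in all Fock modules of the quantum $\cW_N$ algebra when $q$, $t$ and $q/t$ are not roots of unity. Whenever the Macdonald polynomials are defined, we determine exactly which of them a given Fock module realizes.
\end{abstract}

\section{Introduction}

In the free field realization, singular vectors of the Virasoro and $\cW_N$ algebras produce the Jack polynomials \cite{MY,AMOS}. Awata, Kubo, Odake and Shiraishi \cite{AKOS} found the analogue for the quantum algebra $q$-$\cW_N$, which was also introduced in \cite{FF}. To a Young diagram $\la$ made of $N-1$ rectangles they attach a Fock module and a singular vector in it, given by an integral of screening currents. Their main theorem states that the projection of this vector to the first boson is proportional to the Macdonald polynomial $P_\la$.

Ohkubo \cite{Oh} identified a larger family of such integrals with generalized Macdonald functions, for generic $q,t$; see also \cite{FOS}. Ridout, Siu and Wood \cite{RSW} evaluated the undeformed integrals. The Kac determinant \cite{BP,Oh} tells which Fock modules are reducible. These results leave three questions open for a given Fock module: which weights carry a singular vector, how many such vectors there are, and which Macdonald polynomials they produce. The closest complete results that we know concern other algebras. They are the description of Virasoro Fock modules by Feigin and Fuchs \cite{FFu}, and Abe's existence criterion for homomorphisms between twisted Verma modules of a semisimple Lie algebra \cite{Abe}.

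In this article we answer the three questions for every $N$ and every highest weight. Theorem 1 assumes only that $q$, $t$ and $q/t$ are not roots of unity, so it covers $t=q^\beta$ with rational $\beta\ne0,1$. It gives a necessary and sufficient condition on Young diagrams for a singular vector to exist. It also identifies the space of singular vectors with the dual of the Chow group of an explicit variety of matrices. Theorem 2 holds whenever all Macdonald polynomials are defined. It gives a necessary and sufficient condition for a Fock module to realize $P_\la$, and the modules of \cite{AKOS} form one family of solutions.

We start from the known identification of the generic Fock module with the $K$-theory of instanton moduli spaces \cite{FT,SV,Ne,BCS} and extend it to special parameters. The use of attracting sets for this purpose goes back to Nakajima's tensor product varieties \cite{Na2}, and to \cite{MO,BFN} for undeformed $\cW$-algebras. Our Proposition \ref{coker} is a variant of Nakajima's proof that standard modules are cyclic \cite{Na1}.

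Section 2 sets up the algebra. Section 3 recalls the generic theory and finds the leading terms of singular vectors. Section 4 treats special parameters. The classification is proved in section 5 and the theorem on Macdonald polynomials in section 6, and section 7 contains concluding remarks. The appendices derive a quadratic relation and construct the matrices needed for the existence statement.

\section{Fock modules of the quantum $\cW_N$ algebra}

\subsection{Quantum Miura transformation}

Throughout, $q,t\in\C^*$ and $p=q/t$ are not roots of unity, and $\kappa_n=(1-q^n)(1-t^{-n})$. Let $\Sym$ be the ring of symmetric functions. For $u=(u_1,\dots,u_N)\in(\C^*)^N$ put $\cF_u=\Sym^{\otimes N}=\C[x^i_n]$, where $x^i_n$ is the $n$-th power sum of the $i$-th alphabet and has degree $n$. For $n>0$ define
\[
b^i_n=-(1-q^n)\frac{\partial}{\partial x^i_n},\qquad
b^i_{-n}=\frac{1-t^{-n}}{n}\Big(x^i_n+(1-p^{-n})\sum_{j>i}x^j_n\Big).
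\]
We use the currents $\Lambda_i(z)=u_i:\!\exp\sum_{n\neq0}b^i_nz^{-n}\!:$ and
\[
X^k(z)=\sum_nX^k_nz^{-n}=\sum_{j_1<\dots<j_k}:\!\Lambda_{j_1}(z)\Lambda_{j_2}(p^{-1}z)\cdots\Lambda_{j_k}(p^{1-k}z)\!:,
\]
with $X^0(z)=1$ and $X^k(z)=0$ for $k>N$.

These are the currents $W^k$ of \cite{AKOS} dressed by one free boson. Indeed, put $g_n=\sum_ip^{in}b^i_n/\sum_ip^{in}$. For $n>0$ and all $i$,
\[
[g_n,b^i_{-n}]=[b^i_n,g_{-n}]=\gamma_n:=-\frac{\kappa_n}{n}\,\frac{p^{(N-1)n}(1-p^n)}{1-p^{Nn}}.
\]
Hence the $h^i_n=b^i_n-g_n$ commute with the $g_m$ and satisfy the relations of the fundamental bosons of \cite{AKOS}, and
\[
X^k(z)=W^k(p^{\frac{1-k}2}z):\!\exp\sum_{n\ne0}\frac{1-p^{kn}}{1-p^n}g_nz^{-n}\!:.
\]
The number $u_i$ is the eigenvalue of $q^{\sqrt\beta h^i_0}p^{\frac{N+1}2-i}$, where $t=q^\beta$. We drop the normalization $u_1\cdots u_N=1$, which only rescales the currents.

Let $S_u\subset\cF_u$ be the space of vectors killed by all $X^k_n$ with $n>0$. Since $W^N(z)$ is a nonzero constant, $S_u$ is killed by all $g_n$ with $n>0$. So $S_u$ consists of the vectors in the Fock module of \cite{AKOS} that are killed by all $W^k_n$ with $n>0$, and $X^k_0=W^k_0$ on $S_u$. For an unordered $N$-tuple $v$ put
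\[
\Sing_u(v)=\{\chi\in S_u:\ X^k_0\chi=e_k(v)\chi\ \text{ for }k=1,\dots,N\},
\]
where $e_k$ is the elementary symmetric polynomial. Its nonzero elements are the \emph{singular vectors of weight $v$}. Note that $v_1\cdots v_N=u_1\cdots u_N\neq0$ for any singular vector.

\subsection{Relations of the generators}

Let $f(x)=\sum_{l\ge0}f_lx^l=\exp\sum_{n>0}\kappa_nx^n/n$. We need two relations:
\begin{gather}
\sum_{l\ge0}f_l\big(X^1_{m-l}X^k_{n+l}-p^{(k-1)l}X^k_{n-l}X^1_{m+l}\big)
=\kappa_1\frac{p^{-km}-p^{-n}}{1-p}X^{k+1}_{m+n},\label{quad}\\
[g_{\pm1},X^k_n]=\pm\gamma_1\frac{1-p^{\mp k}}{1-p^{\mp1}}X^k_{n\pm1}.\label{heis}
\end{gather}
The first is the relation between $W^1$ and $W^k$ of \cite{AKOS} (see appendix A), and the second is immediate. Put
\[
H=X^1_0,\qquad D=-\kappa_1^{-1}[H,\,\cdot\,],\qquad
\Psi_j=\gamma_1^{-1}[g_1,D^{j-1}X^1_{-1}]\quad(j\ge1).
\]

\begin{lemma}\label{gen}
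{\rm(a)} A subspace of $\cF_u$ stable under $H$ and $g_{\pm1}$ is stable under all $X^k_n$.

{\rm(b)} We have $HS_u\subset S_u$, and on $S_u$
\begin{equation}\label{newton}
\frac{1-p^{-k}}{1-p^{-1}}X^k_0=\sum_{j=1}^k(-1)^{j-1}\Psi_jX^{k-j}_0\qquad(k\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Relation \eqref{heis} produces all $X^1_n$. Then \eqref{quad} with $n\ne km$ produces all modes of $X^{k+1}$ from those of $X^1$ and $X^k$. This proves (a).

Apply \eqref{quad} with $m=0$ to $S_u$. The cases $n>0$, $n=0$ and $n=-1$ give
\[
HS_u\subset S_u,\qquad DX^k_0=0\ \text{ on }S_u,\qquad X^{k+1}_{-1}=X^1_{-1}X^k_0-DX^k_{-1}\ \text{ on }S_u.
\]
By the first of these, if an operator $A$ vanishes on $S_u$ then so does $DA$. Induction on $k$ now gives $X^k_{-1}=\sum_{j=1}^k(-1)^{j-1}(D^{j-1}X^1_{-1})X^{k-j}_0$ on $S_u$. Apply $g_1$ and use \eqref{heis}, which also shows that $g_1X^{k-j}_0S_u=0$.
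\end{proof}

\subsection{Weights and Young diagrams}

We regard a multiset of nonzero numbers, such as $u$ or $v$, as an element $\sum[v_i]$ of the group ring $\Z[\C^*]$. An element $\xi=\sum n_c[c]$ is \emph{effective} if all $n_c\ge0$. It is determined by the numbers $\xi(m)=\sum n_cc^m$, $m\ge1$. The element $\bk=(1-[q])(1-[t^{-1}])$ is not a zero divisor.

The box $s=(i,j)$ in row $i$ and column $j$ has content $c(s)=q^{j-1}t^{1-i}$. We write $s'\ge s$ if both coordinates of $s'$ are at least those of $s$. For a partition $\la$ put $\bc_\la=\sum_{s\in\la}[c(s)]$ and
\[
\epsilon_\la=[1]-\bk\,\bc_\la=\sum_{s\text{ addable}}[c(s)]-\sum_{s\text{ removable}}[p\,c(s)].
\]
An $N$-tuple of partitions $(\la^1,\dots,\la^N)$ is \emph{admissible of weight $v$} if
\begin{equation}\label{adm}
\sum_{i=k}^N[u_i]\,\epsilon_{\la^i}\quad\text{is effective for every $k$, and equals $v$ for $k=1$.}
\end{equation}

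\section{Hecke operators and leading terms}

\subsection{Instanton moduli spaces}

Let $V$ be a vector space of dimension $d$. Consider $B_1,B_2\in\mathrm{End}\,V$, $I_1,\dots,I_N\in V$ and $J_1,\dots,J_N\in V^*$ with
\begin{equation}\label{adhm}
[B_1,B_2]+\sum_jI_jJ_j=0,\qquad V=\sum_j\C\langle B_1,B_2\rangle I_j.
\end{equation}
Their quotient by $GL(V)$ is the smooth variety $\cM_d$, and $V$ also denotes its tautological bundle. The first equation says that
\begin{equation}\label{monad}
V\xrightarrow{\ \sigma=(B_1,B_2,J)\ }V\oplus V\oplus\C^N\xrightarrow{\ \tau=(-B_2,B_1,I)\ }V
\end{equation}
is a complex, and the second implies that $\tau$ is surjective.

The torus $T=(\C^*)^{N+2}$ with coordinates $a=(q,t,u)$ acts by rescaling the matrices. A point is fixed by $a$ exactly when $V$ has a grading $V=\bigoplus_{c\in\C^*}V_c$ with
\begin{equation}\label{grading}
B_1V_c\subset V_{qc},\quad B_2V_c\subset V_{c/t},\quad I_j\in V_{u_j},\quad J_l(V_c)=0\ \text{ unless }pc=u_l.
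\end{equation}
Then $a$ acts on $V_c$ by $c$, and we call $\sum\dim V_c\,[c]$ the character of $V$. The $T$-fixed points are the $N$-tuples of partitions, with character $\sum[u_i]\bc_{\la^i}$.

Let $R$ be obtained from $\C[T]$ by inverting all $1-q^n$, $1-t^n$ and $1-p^n$, and let $\K$ be its fraction field. The operators of section 2 are defined on $\cF_R=R[x^i_n]$.

Let $\cP_d$ be the variety of pairs $(y,L)$, where $y\in\cM_d$ and $L\subset\ker\sigma$ is a line. It is smooth. It has projective maps $\pi_+$ to $\cM_d$ and $\pi_-$ to $\cM_{d-1}$, the latter given by $V\mapsto V/L$. By a raising or lowering \emph{Hecke operator} we mean $r\,\pi_{\pm*}(\mathcal L\otimes\pi_\mp^*(\cdot))$, where $r$ is a unit of $R$ and $\mathcal L$ is an equivariant line bundle on $\cP_d$. Put $\cU=\sum u_i-\kappa_1V\in K^T(\cM_d)$, and let $\psi^m$ denote the Adams operations. We use the following known result.

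\begin{fact}
There is a graded $\K$-linear isomorphism
\[
\Phi:\cF_R\otimes\K\to\mathcal K:=\bigoplus_dK^T(\cM_d)\otimes\K,\qquad\Phi(1)=1,
\]
under which $g_{-1}$ and $g_1$ become a raising and a lowering Hecke operator, and
\begin{equation}\label{psi}
1+(1-p^{-1})\sum_{j\ge1}\Psi_jz^j=\exp\sum_{m\ge1}\frac{1-p^{-m}}mH_mz^m,
\end{equation}
where $H_m$ becomes multiplication by $\psi^m\cU$.
\end{fact}

The action on $\mathcal K$ and the commutator \eqref{psi} are due to \cite{FT,SV}. Negu\c t \cite[sections 2, 3 and 5]{Ne} proved that $\mathcal K$ is the Verma module for the currents $X^k$; his $q_1,q_2,P_{0,m}$ are our $q,t^{-1},H_m$. The Verma and Fock modules agree over $\K$ by \cite[Theorem 2.7]{Oh}. A direct construction of $\Phi$ is in \cite[section 3.3]{BCS}.

By \eqref{psi}, the $H_m$ are commuting operators on $\cF_R$, and $H_1=H$. Over $\K$ they have the eigenvalues $\sum_iu_i^m\epsilon_{\la^i}(m)$, and $H$ has simple spectrum. For $N=1$ the eigenvectors are the Macdonald polynomials $P_\la$ \cite[appendix B]{AKOS}. Comparing \eqref{newton} with \eqref{psi} gives
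\begin{equation}\label{zero}
\sum_{k=0}^N(-z)^kX^k_0=\exp\Big(-\sum_{m\ge1}H_m\frac{z^m}m\Big)\quad\text{on }S_u.
\end{equation}
Thus $\Sing_u(v)$ is the subspace of $S_u$ on which $H_m=v(m)$ for all $m$.

For $k\ge0$ put $E_k=D^kg_{-1}$ and $F_k=(-D)^kg_1$. On $\cP_d$ we have $\pi_+^*V=\pi_-^*V+L$. Hence $E_k$ and $F_k$ are obtained from $g_{\mp1}$ by multiplying the kernel $\mathcal L$ by $L^k$, and
\begin{equation}\label{EF}
[H_m,E_k]=-\kappa_mE_{k+m},\qquad[H_m,F_k]=\kappa_mF_{k+m}.
\end{equation}
By \eqref{heis} and \eqref{psi}, $[g_1,E_k]$ is a polynomial in the $H_m$. All these identities hold over $R$, and so at every value of the parameters.

\begin{lemma}\label{kerF}
We have $S_u=\bigcap_{k\ge0}\ker F_k$, and this space is stable under all $H_m$.
\end{lemma}

\begin{proof}
The intersection contains $S_u$, because $HS_u\subset S_u$ and $g_1S_u=0$. It is graded, and it is stable under the $H_m$ by \eqref{EF}. Let $S'$ be its part of degree $d$. The span of all $E_{k_1}\cdots E_{k_r}S'$, $r\geq 0$, is stable under $H$ and $g_{\pm1}$, hence under all $X^k_n$. It vanishes in degrees below $d$, so $S'\subset S_u$.
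\end{proof}

\subsection{Leading terms}

Write $\cF_u=\Sym\otimes\cF_{u'}$ with $u'=(u_2,\dots,u_N)$, and mark operators on $\cF_{u'}$ by a prime. Then
\begin{equation}\label{split}
X^k(z)=X'^k(z)+u_1\eta(z)\varphi(z)X'^{k-1}(z/p),
\end{equation}
where $u_1\eta(z)$ is the rank one current on $\Sym$ and $\varphi(z)=1+O(z)$ is a multiplication operator on $\cF_{u'}$. Filter $\cF_u$ by the subspaces on which the second degree is at least $e$.

By \eqref{split}, $H$ preserves this filtration, and on the associated graded space it is the sum of the operators $H$ of the two factors. Over $\K$, each $H_m$ is a polynomial in $H$ in each degree. Comparing eigenvalues, we see that $H_m$ also preserves the filtration and acts on the associated graded space as the sum of the two operators $H_m$. This statement holds over $R$, so it specializes.

For $v\in\Z[\C^*]$ let $S_u(v)$ be the joint generalized eigenspace of the $H_m$ in $S_u$ with eigenvalues $v(m)$. The space $S_u$ is the direct sum of these.

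\begin{proposition}\label{upper}
The dimension of $S_u(v)$ is at most the number of admissible $N$-tuples of weight $v$.
\end{proposition}

\begin{proof}
If $S_u(v)\ne0$, it contains a joint eigenvector, and \eqref{zero} shows that $v$ is effective.

Let $\chi\in S_u$ be homogeneous, with lowest component $\chi_0$ of second degree $e$. We claim that every $X'^k_n\chi$ lies in filtration degree at least $e$. This is clear for $k=0$ and for $n\le0$. For $n>0$ it follows from $X^k_n\chi=0$ and \eqref{split} by induction on $k$. Therefore $X'^k_n\chi_0=0$ for $n>0$, that is, $\chi_0\in\Sym\otimes S_{u'}$.

So the associated graded space of $S_u(v)$ embeds in $\bigoplus_{\xi+v'=v}\Sym(\xi)\otimes S_{u'}(v')$. Here $\Sym(\xi)$ is a generalized eigenspace in rank one, and its dimension is the number of $\la$ with $[u_1]\epsilon_\la=\xi$. Induction on $N$ finishes the proof.
\end{proof}

Call $a=(q,t,u)$ \emph{positively resonant} if $u_l=q^mt^{-n}u_j$ for some $m,n\ge1$ and $l>j$. Call it \emph{negatively resonant} if this holds for some $l<j$.

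\begin{corollary}\label{cyclic}
If $a$ is not negatively resonant, then $\cF_u$ is generated from degree $0$ by $H$ and $g_{\pm1}$. If $a$ is not positively resonant, then the graded dual $\cF_u^*$ is generated from degree $0$ by their transposes.
\end{corollary}

\begin{proof}
For $\la\ne\emptyset$ the element $\epsilon_\la$ is not effective. Otherwise it would be a single $[c]$. The homomorphism $\Z[\C^*]\to\C^*$ would give $c=1$, and then $\bk\,\bc_\la=0$, which is false. So if $\la^j$ is the last nonempty member of an admissible tuple, then some $pu_jc(s)$ equals $u_l$ with $l>j$, and $a$ is positively resonant.

If $a$ is not positively resonant, Proposition \ref{upper} therefore gives $S_u=\C\cdot1$. By Lemma \ref{gen}(a), the annihilator of the submodule of $\cF_u^*$ generated by degree $0$ is stable under all $X^k_n$. It is graded and vanishes in degree $0$. If it were nonzero, its lowest part would lie in $S_u$. This proves the second statement.

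The map $b^i_n\mapsto b^{N+1-i}_{-n}$ is an anti-automorphism of the bosons. It defines a perfect pairing of $\cF_u$ with $\cF_{(u_N,\dots,u_1)}$ under which $X^k(z)$ is adjoint to $X^k(p^{k-1}/z)$. The same argument then gives the first statement.
\end{proof}

\section{Fock modules at special parameters}

\subsection{Attracting sets}

Let $\omega$ run over all words in $B_1,B_2$. Define closed subsets of $\cM_d$ by
\begin{align*}
Z^+_d&=\{J_l\,\omega\, I_j=0\text{ for all $\omega$ and }l\le j\},\\
Z^-_d&=\{J_l\,\omega\, I_j=0\text{ for all $\omega$ and }l\ge j,\text{ and $B_1,B_2$ are nilpotent}\}.
\end{align*}
Put $K^\pm=\bigoplus_dK^T_0(Z^\pm_d)\otimes R$, using coherent sheaves. We have $\pi_+^{-1}Z^\pm_d=\pi_-^{-1}Z^\pm_{d-1}$, so all Hecke operators act on $K^\pm$, and so do the $H_m$.

Equip $\mathcal K$ with the Euler pairing $(\alpha,\alpha')=\sum_i(-1)^iH^i(\cM_d,\alpha\otimes\alpha')$, defined by localization. The $H_m$ are self-adjoint. The transpose of a Hecke operator is the opposite Hecke operator with the same kernel. The next lemma is standard (compare \cite{Na1,Na2}).

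\begin{lemma}\label{dual}
In each degree, $K^+$ and $K^-$ are free $R$-lattices in $\mathcal K$, and they are dual to each other.
\end{lemma}

\begin{proof}
Fix $d$. The projective map from $\cM_d$ to the affine quotient is given by finitely many of the invariants $\mathrm{tr}\,\omega$ and $J_l\omega I_j$. Choose a generic cocharacter $\rho$ of $T$ that contracts these traces and these $J_l\omega I_j$ with $l\ge j$, and expands those with $l<j$. Its repelling set is $Z^-_d$. Its attracting set is $Z^+_d$; here the $J_j\omega I_j$ vanish automatically, because $J=0$ in rank one.

So $Z^\pm_d$ is paved by Bia\l ynicki-Birula cells $C^\pm_y$ indexed by the $T$-fixed points $y$. The structure sheaves of their closures span $K_0^T(Z^\pm_d)$. The intersection $Z^+_d\cap Z^-_d$ is compact, so the pairing of $K^+$ with $K^-$ takes values in $R$. Order the fixed points by the weight of $\rho$ on an ample line bundle. Then $\overline{C^+_y}$ and $\overline{C^-_{y'}}$ are disjoint unless $y<y'$ or $y=y'$. For $y=y'$ they meet only at $y$, and transversally. The pairing matrix is thus unitriangular.
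\end{proof}

Now fix a point $a=(q,t,u)$. For a $T$-variety $X$ let $G(X)$ be the specialization of $K_0^T(X)$ at $a$. We write $A_*(X)$ for the total Chow group with complex coefficients. There are isomorphisms
\begin{equation}\label{RR}
G(X)\ \xleftarrow{\ \sim\ }\ G(X^a)\ \xrightarrow{\ \sim\ }\ A_*(X^a).
\end{equation}
The first is push-forward, by Thomason's localization theorem \cite{Th}. The second sends $\mathcal E$ to $\sum_cc\cdot\mathrm{RR}(\mathcal E_c)$, where $\mathcal E_c$ are the eigensheaves of $a$ and RR is the Riemann--Roch map. It is bijective because the specialization of $K^T_0$ at $1\in T$ is $K_0$ \cite{Me}, and RR is a rational isomorphism \cite[Corollary 18.3.2]{Fu}. Both maps commute with proper push-forward and with restriction to open sets. Multiplication by a bundle $\mathcal E$ becomes multiplication by $\sum_cc\cdot\ch(\mathcal E_c)$.

\subsection{The cokernel of the Hecke operators}

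Let $Z$ stand for $Z^+$ or $Z^-$. Let $\cM(\bm)\subset\cM_d^a$ and $Z(\bm)\subset Z^a_d$ be the parts where $V$ has character $\bm$. Let $Z(\bm)^\circ\subset Z(\bm)$ be the open subset where $\sigma$ is injective.

\begin{proposition}\label{coker}
Let $E'_0$ be any raising Hecke operator, and let $E'_k$ be obtained by multiplying its kernel by $L^k$. Then restriction gives an isomorphism
\[
G(Z_d)\Big/\sum_{k\ge0}E'_k\,G(Z_{d-1})\ \cong\ \bigoplus_{\bm}A_*(Z(\bm)^\circ).
\]
\end{proposition}

\begin{proof}
Let $\iota$ be the inclusion of the $a$-fixed locus in one of the smooth varieties $\cM_{d-1}$ and $\cP_d$. On $K$-theory with supports, $\iota^*$ commutes with $\pi_-^*$. Also $\iota^*\iota_*$ is multiplication by the Koszul class of the normal bundle, which is invertible at $a$. Hence the subspace $\mathcal I=\sum_kE'_kG(Z_{d-1})$ of $G(Z^a_d)$ is spanned by the classes
\begin{equation}\label{span}
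\pi_{+*}(\theta\,L^k\,\pi_-^*\alpha),\qquad\alpha\in G(Z^a_{d-1}),\quad k\ge0.
\end{equation}
Here $\pi_\pm$ now denote the maps between fixed loci, and $\theta$ is a fixed invertible class on $\cP_d^a$.

Let $\cP(\bm,c)\subset\cP^a_d$ be the part where $V$ has character $\bm$ and $L\subset V_c$. On it $L-c$ is nilpotent. Polynomials in $L$ therefore separate the values of $c$, and in \eqref{span} we may use a single $\cP(\bm,c)$.

Let $\Omega_c\subset Z(\bm)$ be the closed set where $\sigma$ is not injective on $V_c$. It is the image under $\pi_+$ of the part of $\cP(\bm,c)$ lying over $Z$. So $\mathcal I$ consists of classes supported on the sets $\Omega_c$. By the localization sequence, it remains to show that every class supported on $\Omega_c$ lies in $\mathcal I$.

On $\cM(\bm-[c])$, with tautological bundle $V'$, consider the following part of \eqref{monad}:
\[
V'_{c/p}\xrightarrow{\ \sigma\ }V'_{ct}\oplus V'_{c/q}\oplus\C^{\{j\,:\,u_j=c\}}\xrightarrow{\ \tau\ }V'_c.
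\]
The degrees $c/p$, $ct$ and $c/q$ all differ from $c$. So the first map does not change when $V$ is replaced by $V'=V/L$. Let $U$ denote the open set where this map is injective, in each of $\cM(\bm)$, $\cM(\bm-[c])$ and $\cP(\bm,c)$.

To recover $V$ from $V'$ is to present $V_c$ as the quotient of the middle term by a hyperplane of $\ker\tau$ that contains $\mathrm{im}\,\sigma$. Every such hyperplane gives a solution of \eqref{adhm}, the maps out of $V_c$ being defined through $V'_c$. Thus over $U$ the map $\pi_-:\cP(\bm,c)\to\cM(\bm-[c])$ is the projective bundle of hyperplanes in the vector bundle $\ker\tau/\mathrm{im}\,\sigma$, and $L=\cO(1)$.

A proper surjection is surjective on $A_*$. So a class supported on $\Omega_c$ has the form $\pi_{+*}\zeta$, with $\zeta$ supported on the part of $\cP(\bm,c)$ over $Z$. By the projective bundle formula, $\zeta=\theta\sum_kL^k\pi_-^*\alpha_k$ on $U$. Extend the classes $\alpha_k$ to $Z(\bm-[c])$. Then $\pi_{+*}\zeta$ differs from an element of $\mathcal I$ by a class supported on $\Omega_{c/p}$. Repeat this step. Since $p$ is not a root of unity, $V_{c/p^n}=0$ for large $n$, and then $\Omega_{c/p^n}$ is empty.
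\end{proof}

\subsection{Identification of the Fock module}

\begin{proposition}\label{lattice}
We have $\Phi(\cF_R)=K^-$. Consequently, at every point $a$,
\[
\cF_u^*\cong\bigoplus_dG(Z^+_d).
\]
\end{proposition}

\begin{proof}
At an $a$-fixed point, $B_1$ and $B_2$ are nilpotent by \eqref{grading}. If all $J_l$ vanish, they also commute, and so they have a common null vector when $d>0$. Hence at a point of $Z^\pm(\bm)^\circ$ with $\bm\ne0$ some $J_l\omega I_j$ is nonzero. By \eqref{grading}, $a$ is then positively resonant for $Z^+$ and negatively resonant for $Z^-$.

Let $R_a$ be the local ring at $a$. Suppose that $a$ is not negatively resonant. By Proposition \ref{coker} and Nakayama's lemma, $K^-\otimes R_a$ is the $R_a$-module generated from $1$ by $H$ and $g_{\pm1}$. By Corollary \ref{cyclic}, so is $\Phi(\cF_R)\otimes R_a$. The two lattices therefore agree over $R_a$.

Suppose instead that $a$ is not positively resonant. The same argument with the transposed operators shows that $K^+$ agrees over $R_a$ with the dual lattice of $\Phi(\cF_R)$. By Lemma \ref{dual}, $\Phi(\cF_R)$ and $K^-$ again agree over $R_a$.

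The positively and the negatively resonant loci are countable unions of irreducible hypersurfaces of $T$, with no hypersurface in common. So every irreducible hypersurface whose equation is not a unit of $R$ contains a point $a$ of one of the two kinds above. In each degree, the matrices of $\Phi$ and $\Phi^{-1}$ with respect to bases of $\cF_R$ and $K^-$ thus have no pole along any such hypersurface. Since $R$ is factorial, their entries lie in $R$. The second statement follows from Lemma \ref{dual}.
\end{proof}

\section{Classification of singular vectors}

Let $v$ be an $N$-tuple in $\C^*$. If $v=u-\bk\,\bm$ for an effective $\bm$, which is then unique, fix a graded space $V$ of character $\bm$. Let $Y_u(v)$ be the variety of all matrices $(B_1,B_2,I,J)$ on $V$ such that
\begin{itemize}
\item the conditions \eqref{adhm} and \eqref{grading} hold,
\item the map $\sigma=(B_1,B_2,J)$ is injective,
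\item $J_l\,\omega\,I_j=0$ for all words $\omega$ and all $l\le j$.
\end{itemize}
No quotient is taken. If there is no such $\bm$, put $Y_u(v)=\emptyset$.

\begin{theorem}
Suppose that $q$, $t$ and $q/t$ are not roots of unity, and let $u\in(\C^*)^N$ be arbitrary.

{\rm(i)} The module $\cF_u$ has a singular vector of weight $v$ if and only if there is an admissible $N$-tuple of partitions of weight $v$, in the sense of \eqref{adm}.

{\rm(ii)} There is an isomorphism
\[
\Sing_u(v)\cong A_*(Y_u(v))^*,
\]
and these vectors have degree $\dim V$.

{\rm(iii)} The dimension of $\Sing_u(v)$ is at least the number of irreducible components of $Y_u(v)$, and at most the number of admissible $N$-tuples of weight $v$.
\end{theorem}

\begin{proof}
By Lemma \ref{kerF}, $S_u$ is the annihilator of the images of the transposes of the $F_k$. Propositions \ref{coker} and \ref{lattice} give
\[
S_u\cong\bigoplus_\bm A_*(Z^+(\bm)^\circ)^*.
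\]
On $A_*(Z^+(\bm)^\circ)$, with $v=u-\bk\,\bm$, we have
\[
H_m-v(m)=-\kappa_m\sum_c\sum_{k\ge1}c^mm^k\,\ch_k(V_c).
\]
The right side is nilpotent, so this summand is dual to $S_u(v)$. The functions $m\mapsto c^mm^k$ are linearly independent, and $\kappa_m\neq0$. Hence the operators $H_m-v(m)$ span the same space as the $\ch_k(V_c)$ with $k\ge1$. So $\Sing_u(v)$ is dual to the quotient of $A_*(Z^+(\bm)^\circ)$ by the images of all Chern classes of positive degree of the bundles $V_c$.

The variety $Y_u(v)$ is the bundle of frames of the $V_c$ over $Z^+(\bm)^\circ$. Its Chow group is exactly this quotient. To see this, choose the vectors of a frame one at a time, and use that removing the zero section of a vector bundle divides the Chow group by the image of the top Chern class. This proves (ii).

The classes of the irreducible components are linearly independent in $A_*$. Together with Proposition \ref{upper}, this gives (iii) and the necessity in (i). For the sufficiency, we show in appendix B that an admissible tuple produces a point of $Y_u(v)$.
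\end{proof}

We give two examples, both valid for all $q,t$ allowed in the theorem.

The multiplicities are unbounded. Take $N=2n$, $u=(1,p,1,p,\dots,1,p)$ and $\bm=[1]$. Then $Y_u(v)$ consists of nonzero vectors $(I_1,I_3,\dots)$ and $(J_2,J_4,\dots)$ in $\C^n$ with $J_lI_j=0$ for $l<j$. It has $n$ components, and there are $n$ admissible tuples. So $\dim\Sing_u(v)=n$.

Both bounds in (iii) can be strict. Take $u=(1,1,p,1,p,p)$ and $\bm=2[1]$. Then $Y_u(v)$ consists of vectors $I_1,I_2,I_4$ spanning $\C^2$ and covectors $J_3,J_5,J_6$ spanning its dual, with $J_3I_4=0$. This is the product of $\C^8$ with a three-dimensional quadric cone, minus a subset of codimension two. Its Chow group has a basis formed by the fundamental class and the divisor $I_4=0$. So $\dim\Sing_u(v)=2$, although there is one component and there are three admissible tuples.

\section{Macdonald polynomials}

In this section we assume in addition that
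\begin{equation}\label{pos}
q^mt^n\ne1\qquad\text{for all }m,n\ge1.
\end{equation}
This is the usual condition under which all $P_\la$ are regular at $(q,t)$ \cite[chapter VI]{Mac}. It allows positive rational $\beta$. For $\chi\in S_u$ the projection of \cite{AKOS} is
\[
\pr(\chi)=\Big\langle0\Big|\exp\Big(-\sum_{n>0}\frac{h^1_n}{1-q^n}\sum_iz_i^n\Big)\Big|\chi\Big\rangle.
\]
It is obtained by putting $x^1_n=\sum_iz_i^n$ and $x^j_n=0$ for $j\ge2$, and we define $\pr$ on all of $\cF_u$ by this substitution.

\begin{theorem}
Suppose that $q$, $t$ and $q/t$ are not roots of unity and that \eqref{pos} holds. Let $u\in(\C^*)^N$ be arbitrary.

{\rm(i)} If $\chi$ is a singular vector of weight $v$ and $\pr(\chi)\ne0$, then $\pr(\chi)$ is proportional to $P_\la$, where $\la$ is the unique partition with
\begin{equation}\label{vla}
v=[u_1]\epsilon_\la+[u_2]+\dots+[u_N].
\end{equation}

{\rm(ii)} The module $\cF_u$ contains a singular vector $\chi$ with $\pr(\chi)=P_\la$ if and only if both of the following conditions hold.
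\begin{itemize}
\item[\rm(A)] For every removable box $s$ of $\la$ there is $l\ge2$ with $u_l=p\,c(s)u_1$.
\item[\rm(B)] Whenever $u_j=c(s)u_1$ with $j\ge2$ and $s\in\la$, there are an index $l$ with $2\le l\le j$ and a box $s'\in\la$ with $s'\ge s$ such that $u_l=p\,c(s')u_1$.
\end{itemize}
\end{theorem}

\begin{proof}
By our assumptions, either distinct boxes have distinct contents, or the boxes of each content form a chain $s,s+\delta,s+2\delta,\dots$ with a fixed $\delta\ge(1,1)$. A Young diagram meets each chain in an initial segment. So $\la$ is determined by $\bc_\la$, and hence by $\epsilon_\la$.

For the same reason, a homogeneous polynomial in commuting nilpotent $B_1,B_2$ is a monomial times an invertible operator. So a cyclic graded $\C[B_1,B_2]$-module with generator in degree $u_1$ and character $[u_1]\bc_\la$ is the monomial module $V_\la$. It has a basis $e_s$, $s\in\la$. The operator $B_1$ moves a box to the right, and $B_2$ moves it down.

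By section 3.2, $\pr$ intertwines $H_m$ with the rank one operator $H_m$ plus the constant $\sum_{j\ge2}u_j^m$. This proves (i). We prove (ii) in three steps. Define $v$ by \eqref{vla}, and let $Y=Y_u(v)$ be the variety of section 5 with $\bm=[u_1]\bc_\la$. Put
\[
Y^\la=\{I_2=\dots=I_N=0\}\subset Y.
\]

\medskip\noindent\emph{Step 1: $P_\la$ is realized if and only if $[Y^\la]\ne0$ in $A_*(Y)$.}
Let $\ell_\la(\chi)$ be the coefficient of $P_\la$ in $\pr(\chi)$. This functional is defined over $R_a$ and is nonzero at $a$. Let $\mathbb A\subset Z^+_d$, $d=|\la|$, be the closed affine space on which $V=V_\la$, $I_1=e_{(1,1)}$, $I_2=\dots=I_N=0$, $J_1=0$, and $J_2,\dots,J_N$ are arbitrary. Its only $T$-fixed point is $y=(\la,\emptyset,\dots,\emptyset)$.

Over $\K$, the class $[\cO_{\mathbb A}]$ and $\ell_\la$ are eigenvectors of the transpose of $H$ with the same eigenvalue. By Proposition \ref{lattice}, $[\cO_{\mathbb A}]=r\,\ell_\la$ with $r\in R_a$. By localization, the pairing of $\cO_{\mathbb A}$ with the structure sheaf of $\overline{C^-_y}$ is $\prod(1-w^{-1})$, where $w$ runs over the attracting tangent weights of the Hilbert scheme of points at $\la$. These weights have the form $(q^mt^n)^{\pm1}$ with $m,n\ge0$ not both zero. So the pairing is nonzero at $a$, and $r(a)\ne0$.

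Under \eqref{RR}, $[\cO_{\mathbb A}]$ becomes a nonzero multiple of the class of the affine space $\mathbb A^a$. On $Y$ we have $J_1=0$. So $B_1$ and $B_2$ commute on $Y^\la$, and there $V\cong V_\la$. Thus $Y^\la$ is the preimage of $\mathbb A^a$ in $Y$, and it is irreducible or empty. The claim now follows from Theorem 1(ii) and its proof.

The common kernel of $B_1$ and $B_2$ on $V_\la$ is spanned by the removable boxes, and these have distinct contents. Hence $Y^\la$ is nonempty exactly when (A) holds. From now on we assume (A).

\medskip\noindent\emph{Step 2: if {\rm(B)} holds, then $[Y^\la]\neq0$.}
Consider the point of $Y^\la$ at which, for $l\ge2$, we have $J_l(e_s)=1$ whenever $u_l=p\,c(s)u_1$. For $j\ge2$ put
\[
Q_j=\{e\in V_{u_j}:\ J_l\,\omega\,e=0\text{ for all $\omega$ and all }l\le j\}.
\]
Suppose that $Q_j\ne0$. Applying a suitable monomial of degree $1\in\C^*$ to a nonzero vector of $Q_j$, we find $e_s\in Q_j$, where $s$ is the last box of $\la$ with $u_j=c(s)u_1$. This contradicts (B). So all $Q_j$ vanish at this point, and therefore in a neighborhood of it in $Y$. But $I_j\in Q_j$ at every point of $Y$. So $Y^\la$ contains this neighborhood and is an irreducible component of $Y$. Its class is then nonzero.

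\medskip\noindent\emph{Step 3: if {\rm(B)} fails, then $[Y^\la]=0$.}
Let (B) fail for $j$ and $s$. It then also fails for the last box of $\la$ with the same content, so we may assume that $s$ is that box. Let $s_1,\dots,s_k$ be the other boxes of $\la$ with this content. Let $\mu$ be obtained from $\la$ by deleting all boxes $s'\ge s$.

Let $\Sigma\subset Y$ be the set of points at which $I_l=0$ for $l\ne1,j$, and at which $I_j$ lies in some graded $(B_1,B_2)$-stable subspace $Q$ of character $[u_1](\bc_\la-\bc_\mu)$. It is closed, because Grassmannians are compact, and it contains $Y^\la$.

At a point of $\Sigma$, the quotient $V/Q$ is generated by $I_1$, and $B_1,B_2$ commute on it. So it is $V_\mu$. Write $B^{(i,i')}=B_1^{i'-1}B_2^{i-1}$. Then the vectors $B^{s_1}I_1,\dots,B^{s_k}I_1$ form a basis of $V_{u_j}/Q_{u_j}$, and $Q_{u_j}$ is a line containing $I_j$. It follows that the regular function
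\[
\Delta=\det\big(I_j,B^{s_1}I_1,\dots,B^{s_k}I_1\big)
\]
has zero set exactly $Y^\la$ on $\Sigma$.

We next deform any point of $Y^\la$ into $\Sigma\setminus Y^\la$. Let $Q$ be spanned by the $e_{s'}$ with $s'\ge s$. The failure of (B) implies that $J_l$ vanishes on $Q$ for all $l\le j$. Let $n$ be minimal with $B_1^ne_s=0$. By the failure of (B) for $l=j$, all boxes of $\la$ with content $c(s)/p$ lie strictly above and strictly to the left of $s$. So $B_1^n$ is injective on $V_{u_j/p}$, and we can write $J_j=\xi B_1^n$ with a homogeneous $\xi\in V^*$. Put
\[
\Gamma=\sum_{i=0}^{n-1}(B_1^ie_s)\,(\xi B_1^{n-1-i}).
\]
This operator has degree $t^{-1}$, its image lies in $Q$, and $[B_1,\Gamma]=-e_sJ_j$. Replace $B_2$ by $B_2+\varepsilon\Gamma$ and $I_j$ by $\varepsilon e_s$. The equation in \eqref{adhm} still holds. So do the equations $J_l\omega I_j=0$ for $l\le j$, since $Q$ remains stable. The open conditions hold for small $\varepsilon$. This is the required deformation.

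Therefore some irreducible component of $\Sigma$ contains $Y^\la$ properly. On that component, the divisor of $\Delta$ is a positive multiple of $[Y^\la]$. So $[Y^\la]=0$.
\end{proof}

The highest weights of \cite{AKOS} are $u_{i+1}=q^{s_1+\dots+s_i}t^{-r_i}u_1$, and the diagram is $\la=\sum_i(s_i^{r_i})$ with $r_1\ge\dots\ge r_{N-1}$. Condition (A) is clear. The box $(r_i+1,s_1+\dots+s_i+1)$ lies outside $\la$. So any box of $\la$ with the same content is at most $s'=(r_i,s_1+\dots+s_i)\in\la$, and (B) holds with $l=j$. We recover the realization of $P_\la$ in \cite{AKOS}. It holds with a nonzero coefficient also at positive rational $\beta\ne1$, and for every ordering of $u_2,\dots,u_N$. Condition (A) also shows that no Fock module realizes $P_\la$ unless $N-1$ is at least the number of distinct parts of $\la$.

In general the order of the $u_j$ matters. Let $\la=(2,2)$. For both $u=(1,p,p^2)$ and $u=(1,p^2,p)$ the triple $(\la,\emptyset,\emptyset)$ is admissible, so both modules have a singular vector of weight \eqref{vla}. The second module realizes $P_{(2,2)}$. In the first, every singular vector of this weight projects to zero.

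\section{Conclusion and discussion}

We have determined the weights and the multiplicities of the singular vectors in every Fock module of the quantum $\cW_N$ algebra, together with the Macdonald polynomials that they realize. The conditions for existence and for the realization of $P_\la$ are finite checks on Young diagrams.

The multiplicity is given by a Chow group and not by a closed combinatorial formula. The second example of section 5 shows that neither the components nor the admissible tuples count it in general. When $q^mt^n=1$ for some $m,n\ge1$, Theorem 1 still holds, but some $P_\la$ have poles and we have not proved an analogue of Theorem 2. We also have not treated the case where $q$, $t$ or $q/t$ is a root of unity.

\section*{Appendix A: The quadratic relation}

We derive \eqref{quad} by the method of \cite{AKOS}. Put $x=w/z$. The product $\Lambda_i(z)\Lambda_j(w)$ equals its normal ordered form times $1$, $1/f(x)$ or $f(x/p)/f(x)$, according as $i<j$, $i=j$ or $i>j$. Take the term $\Lambda_i$ of $X^1(z)$ and the term of $X^k(w)$ indexed by a set $A$. Let $l$ be the number of elements of $A$ less than $i$.

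The contractions telescope. If $i\in A$, the corresponding terms of $f(x)X^1(z)X^k(w)$ and $f(p^{k-1}/x)X^k(w)X^1(z)$ both equal the normal ordered product. If $i\notin A$, they equal this product times $f(p^{-l}x)$ and $f(p^{l-1}/x)$ respectively. With $\delta(\xi)=\sum_{n\in\Z}\xi^n$ we have
\[
f(\xi)-f\Big(\frac1{p\xi}\Big)=\frac{\kappa_1}{1-p}\big(\delta(\xi)-\delta(p\xi)\big).
\]
For a fixed set $A\cup\{i\}$, the terms with consecutive $l$ cancel. What remains is
\begin{multline*}
f(x)X^1(z)X^k(w)-f(p^{k-1}/x)X^k(w)X^1(z)\\
=\frac{\kappa_1}{1-p}\Big(\delta(p^{-k}x)X^{k+1}(w)-\delta(px)X^{k+1}(pw)\Big).
\end{multline*}
The coefficient of $z^{-m}w^{-n}$ is \eqref{quad}.

\section*{Appendix B: Points of $Y_u(v)$}

The socle of a $\C[B_1,B_2]$-module is the common kernel of $B_1$ and $B_2$. The negative part of $\sum n_c[c]$ is $\sum_{n_c<0}|n_c|[c]$.

\begin{lemma}\label{HB}
For every $\la$ there is a cyclic graded $\C[B_1,B_2]$-module $V''$, with generator in degree $1$ and character $\bc_\la$, such that $[p]$ times the character of its socle is the negative part of $\epsilon_\la$.
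\end{lemma}

\begin{proof}
Consider the graded ideals whose quotient $V''$ has character $\bc_\la$. The monomial ideal of $\la$ is one of them. Choose one with the fewest generators at the origin. Its minimal resolution at the origin can be given by a matrix of homogeneous polynomials. By the Hilbert--Burch theorem \cite[Theorem 20.15]{Ei}, the maximal minors of this matrix generate the ideal locally.

Let $\xi_1$ and $\xi_2$ be the characters of the generators and of the syzygies. Computing Tor with the Koszul complex gives $\epsilon_\la=\xi_1-\xi_2$, and shows that $\xi_2$ is $[p]$ times the character of the socle.

Suppose that $\xi_1$ and $\xi_2$ have a degree in common. Add a small nonzero constant to the corresponding entry of the matrix. The matrix remains homogeneous. By semicontinuity, its minors still define a quotient of finite length of the local ring at the origin. The Hilbert--Burch complex resolves this quotient, so its character $\bm$ satisfies $\bk\,\bm=\bk\,\bc_\la$, and $\bm=\bc_\la$. The new ideal has fewer generators, which is a contradiction. Hence $\xi_2$ is the negative part of $\epsilon_\la$.
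\end{proof}

\begin{proposition}
If there is an admissible $N$-tuple of weight $v$, then $Y_u(v)\neq\emptyset$.
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Write $v=[u_1]\epsilon_{\la^1}+v'$, and take a point $(B'_1,B'_2,I',J')$ of $Y_{u'}(v')$ on a space $V'$. Its complex \eqref{monad} has $\sigma'$ injective and $\tau'$ surjective. Grade the complex so that $\tau'$ preserves degrees. Then $\sigma'$ has degree $p$, and $\ker\tau'/\mathrm{im}\,\sigma'$ has character $v'$.

Let $V''$, with operators $B_1'',B_2''$, be the module of Lemma \ref{HB} for $\la^1$, shifted to have its generator in degree $u_1$. Since $v$ is effective, the negative part of $[u_1]\epsilon_{\la^1}$ is contained in $v'$. So there is a map of degree $p$ from the socle of $V''$ to $\ker\tau'$ that is injective modulo $\mathrm{im}\,\sigma'$. Extend it to a map of degree $p$
\[
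\Theta=(\Theta_1,\Theta_2,\Theta_3):V''\to V'\oplus V'\oplus\C^{N-1}
\quad\text{with}\quad
\tau'\Theta=\Theta_2B''_1-\Theta_1B''_2.
\]
This can be done one step at a time along the socle filtration. Indeed $\tau'$ is surjective, and the right side involves $\Theta$ only on the preceding step.

On $V=V''\oplus V'$ put
\[
B_i=\begin{pmatrix}B''_i&0\\\Theta_i&B'_i\end{pmatrix},\qquad J_1=0,\qquad(J_2,\dots,J_N)=(\Theta_3,\ J').
\]
Let $I_1$ be the generator of $V''$, and let $(I_2,\dots,I_N)=I'$. The equation for $\Theta$ gives the equation in \eqref{adhm}, and the $I_j$ generate $V$. The conditions $J_l\omega I_j=0$ for $l\le j$ hold because $J_1=0$ and $V'$ is stable. Finally, a vector $(e'',e')$ in $\ker\sigma$ has $e''$ in the socle and satisfies $\Theta e''+\sigma'e'=0$. So it is zero. These matrices form a point of $Y_u(v)$.
\end{proof}

\end{document}
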